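\documentclass[10pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}[1]{{\upharpoonright}{#1}}
\newcommand{\Tur}{\mathrm{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\DNRz}{\mathsf{DNR}_0}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\nle}{\nleqslant}

\title{DNR and countable initial segments of the Turing degrees}
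\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every countable upper semilattice with a least element is isomorphic to an initial segment of the Turing degrees in which, whenever $\mathbf a\nle\mathbf b$, the degree $\mathbf a$ computes a function diagonally noncomputable relative to $\mathbf b$, and even contains a real of effective Hausdorff dimension~$1$ relative to $\mathbf b$. Hence the degree structures of the countable $\w$-models of $\mathsf{DNR}$ are exactly the countable upper semilattices with a least element and no greatest element.
\end{abstract}

\maketitle

\section{Introduction}

A function $f\colon\w\to\w$ is \emph{diagonally noncomputable} (DNC) relative to $Y$ if $f(e)\ne J^Y(e)$ whenever $J^Y(e)=\varphi^Y_e(e)$ converges. The system $\DNRz$ adds to $\mathsf{RCA}_0$ the existence of such a function for every $Y$. Stronger systems restrict the shape of their $\w$-models. By Ku\v{c}era and Slaman~\cite{KS} for $\mathsf{WKL}_0$, and Conidis~\cite{Conidis} for $\mathsf{WWKL}_0$, every nonzero degree in such a model is incomparable with another degree in it. In contrast, Cai, Greenberg and McInerney~\cite{CGM} built an initial segment of the Turing degrees of order type $\w$ in which each nonzero degree is DNC relative to its predecessor. This gives a linearly ordered $\w$-model of $\DNRz$.

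We show that $\w$ can be replaced by any countable upper semilattice with a least element. Moreover, every non-reduction in the initial segment can be witnessed by a DNC function.

\begin{theorem}\label{thm:main}
Let $L$ be a countable upper semilattice with a least element. There is an isomorphism $a\mapsto\dd_a$ from $L$ onto an ideal of the Turing degrees such that whenever $a\nle b$, the degree $\dd_a$ computes a function which is DNC relative to $\dd_b$.
\end{theorem}

\begin{corollary}\label{cor:main}
A partial ordering is isomorphic to the degrees of a countable $\w$-model of $\DNRz$ if and only if it is a countable upper semilattice with a least element and no greatest element.
\end{corollary}

What we prove is a quantitative statement. Let $\MM^Y$ be the universal continuous semimeasure relative to $Y$, and let $KM^Y=-\log_2\MM^Y$ be a priori complexity.

\begin{theorem}\label{thm:complexity}
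The isomorphism in Theorem~\ref{thm:main} can be chosen so that every $\dd_a$ is hyperimmune-free and the following holds. For each $a\ne0$ and each order function $h$ there is a real $X\in\dd_a$ such that, whenever $a\nle b$ and $Y\in\dd_b$,
\[
KM^Y(X\rest n)\ge n-h(n)-O(1).
\]
In particular, $\dd_a$ contains a real of effective Hausdorff dimension $1$ relative to all such~$Y$.
\end{theorem}

The bound is optimal. If $h$ were bounded then $X$ would be Martin-L\"of random, and its two halves would have incomparable degrees; this is impossible when $L$ is a chain. We also show that, unless $L$ is a chain, the DNC functions in Theorem~\ref{thm:main} cannot all be made to grow arbitrarily slowly (Proposition~\ref{prop:hats}).

Without the DNC requirement, Theorem~\ref{thm:main} is the theorem of Lachlan and Lebeuf~\cite{LL}. For the two-element chain it is the theorem of Kumabe and Lewis~\cite{KL}, and for $L=\w$ it is the main theorem of~\cite{CGM}. The construction of~\cite{KL} was refined by Khan and Miller~\cite{KM} and by Liu~\cite{Liu19}. Liu~\cite{Liu26} recently obtained a real of minimal degree and effective Hausdorff dimension~$1$. These refinements concern a single minimal degree, but they allow the DNC property or the dimension to be taken relative to an arbitrary oracle, which our theorems do not.

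The proof has four parts. Section~\ref{sec:systems} introduces the measures which take the place of bushy trees, and Section~\ref{sec:forcing} defines the forcing conditions. Section~\ref{sec:fusion} gives a fusion construction, which Section~\ref{sec:functionals} uses to determine the degree of the value of a functional. The parts are put together in Section~\ref{sec:main}.

Several ideas are borrowed. As in~\cite{KL,CGM}, we work with a computable object modulo a small c.e.\ set, and we force totality before looking for splittings. Splitting by means of a randomly chosen set of outputs appears in~\cite[Lemma~2.11]{Liu26}. The non-signalling condition, and domination by non-signalling marginals, come from the theory of multi-player games; see~\cite{LW}. Our measure of dependence is a conditional form of the cut norm~\cite{FK}.

\subsection{Notation and conventions}

An \emph{order function} is a computable, nondecreasing, unbounded function from $\w$ to $\{1,2,\dots\}$. Measures are finite Borel measures, and $\|\cdot\|$ is the total variation norm. We write $\phi\mu$ for the measure with density $\phi$ with respect to $\mu$.

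We use the following standard facts (see~\cite{DH}). The function $\MM^Y$ is lower semicomputable uniformly in $Y$, and its sum over any prefix-free set is at most $1$. It multiplicatively dominates every continuous semimeasure which is lower semicomputable in $Y$. Every atom of a $Y$-computable measure on $2^\w$ is $Y$-computable.

\subsection{Frames}

A \emph{frame} is a finite set $A$ together with a family $\cL$ of subsets of $A$ which is closed under intersections and contains $\emptyset$ and $A$. The members of $\cL$ are called \emph{flats}. Until Section~\ref{sec:main} we fix a frame.

Let $\Omega=(2^\w)^A$. For $x\in\Omega$ and $p\subseteq A$ let $x_p=(x_d)_{d\in p}$. A \emph{node of level $n$} is an element $\s$ of $(2^n)^A$. We define $\s_p$, $x\rest n$ and the extension relation $\prec$ coordinatewise, and let $[\s]=\{x:\s\prec x\}$. Let $\cF_n$ be the $\s$-algebra generated by $x\rest n$, and let $\cG_p$ be the one generated by $x_p$. A function on $\Omega$ is \emph{simple} if it is nonnegative, rational-valued and $\cF_n$-measurable for some $n$.

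\subsection{The plan}

We want every real computable from the generic $x\in\Omega$ to be Turing equivalent to $x_t$ for some flat $t$. We also want $x_d$ to be nearly random relative to $x_p$ whenever $p$ is a flat and $d\notin p$. No lattice representations are used. New coordinates enter the construction as independent sequences of fair bits, and all required reductions are created by forcing.

The main difficulty concerns meets. They are not preserved as a finite part of $L$ grows, so our notion of a small set must not refer to them. As a result, a measure on which a functional converges may give $x_p$ and $x_q$ common information that is not available from $x_{p\cap q}$. The fusion construction therefore follows such measures for one small part of the space at a time. A martingale estimate shows that the common information created in this way does not accumulate.

\section{Systems of measures}\label{sec:systems}

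\subsection{Non-signalling measures}

We consider probability measures $\mu$ on $\Omega$ for which $\s\mapsto\mu(\s)$ is a computable function with positive rational values. Each comes with an infinite computable set of \emph{checkpoints}, containing $0$. We count checkpoints from $0$, and write $n^+$ for the checkpoint following $n$. The \emph{block} at $n$ is the family of conditional laws of $x\rest{n^+}$ given the nodes of level $n$. The blocks determine the measure.

\begin{definition}
The measure $\mu$ is \emph{non-signalling} if for every checkpoint $n$ and every flat $p$, the law of $x_p\rest{n^+}$ given $x\rest n=\s$ depends only on $\s_p$.
\end{definition}

Let $\mu$ be non-signalling and let $n$ be a checkpoint. By induction along the blocks, the law of the whole of $x_p$ given $x\rest n=\s$ depends only on $\s_p$. So $\mu$ remains non-signalling if we discard checkpoints. Also, $x\rest n$ and $x_p$ are conditionally independent given $x_p\rest n$. Hence the formula
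\[
\mu(\s\mid x_p)=\mu(\s\mid x_p\rest n)\qquad(\s\text{ of level }n)
\]
defines a conditional measure for \emph{every} value of $x_p$. This measure is computable from $x_p$, and its restriction to $\cF_n$ depends only on the restriction of $\mu$ to $\cF_n$. Using these versions of the conditional measures, let
\[
E^n_pf=E[f\mid\cF_n\vee\cG_p],\qquad E^nf=E^n_\emptyset f .
\]

\begin{lemma}\label{lem:commute}
Let $j\le n$ be checkpoints and let $c\subseteq p$ be flats. If $f$ is a bounded function of $x\rest j$ and $x_p$, then $E^n_cf$ is a function of $x\rest j$, $x_p\rest n$ and $x_c$. The operators $E^n_c$ and $E^j_p$ commute.
\end{lemma}

\begin{proof}
The law of $x_p$ given $x\rest n$ and $x_c$ depends only on $x_p\rest n$ and $x_c$. This gives the first statement. It follows that the orthogonal projection $E^n_c$ preserves the range of the orthogonal projection $E^j_p$, and so commutes with it.
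\end{proof}

In particular, taking $c=\emptyset$, the operator $E^j_p$ preserves $\cF_n$-measurability.

For checkpoints $n<l$, a node $\s$ of level $n$, and flats $p,q$, let
\[
\dep_{p,q}(\s,l)=\max_f E\big[\,|E^n_qf-E^n_{p\cap q}f|\bigm|\s\big],
\]
where $f$ ranges over the functions of $x_p\rest l$ with $|f|\le1$. This number is at most $2$, and it depends only on the law of $x\rest l$ given $\s$. Let $\dep(n)$ be the maximum of $\dep_{p,q}(\s,n^+)$ over all $p$, $q$ and all $\s$ of level $n$.

A \emph{$p$-pair} is a random pair $(x,y)$ obtained by drawing $x$ from $\mu$ and then $y$ from $\mu(\cdot\mid x_p)$.

\begin{definition}
A \emph{system} is a non-signalling measure such that:
\begin{enumerate}
\item[(S1)] for some integer $C$, the value of $\dep$ at the $i$th checkpoint is at most $C2^{-i}$ for all $i$;
\item[(S2)] if $p$ is a flat and $d\notin p$, then a $p$-pair almost surely has $x_d\ne y_d$.
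\end{enumerate}
An index for a system specifies the measure, the checkpoints and $C$.
\end{definition}

A \emph{finite modification} of a system $\mu$ is a non-signalling measure $\nu$ which has the same checkpoints and blocks as $\mu$ from some point on. Then $d\nu/d\mu$ is simple and strictly positive, and $\nu$ is also a system.

\subsection{Bounded perturbations}

The next definition controls both the density of a measure at level $n$ and the amount that the later bits of $x_p$ reveal about $x\rest n$.

\begin{definition}\label{def:bounded}
For arbitrary measures $\rho,\mu$ on $\Omega$, let $[\rho:\mu]_n$ be the least $D$ (or $\infty$ if there is none) with the following property. For each flat $p$ and each $\alpha\in(2^n)^p$ there is a probability measure $\kappa_\alpha$ on the extensions of $\alpha$ in $(2^\w)^p$, such that
\[
\rho\big([\s]\cap\{x_p\in U\}\big)\le D\,\mu(\s)\,\kappa_{\s_p}(U)
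\]
for all nodes $\s$ of level $n$ and all Borel sets $U$.

If $\mu$ is a system and $\Delta$ is an order function, then $\rho$ is \emph{$\Delta$-bounded by $\mu$} if $[\rho:\mu]_n\le\Delta(n)$ at every checkpoint $n$ of $\mu$. When $\mu$ is understood we write $[\phi]_n$ for $[\phi\mu:\mu]_n$, and call $\phi$ $\Delta$-bounded if $\phi\mu$ is.
\end{definition}

\begin{lemma}\label{lem:bounds}
\leavevmode
\begin{enumerate}
\item The quantity $[\rho:\mu]_n$ is monotone in $\rho$, and depends on $\mu$ only through its restriction to $\cF_n$. On $\cF_n$ we have $\rho\le[\rho:\mu]_n\,\mu$. If $\theta\ge0$ is $\cF_n$-measurable then $[\theta\rho:\theta\mu]_n\le[\rho:\mu]_n$.
\item If $n\le m$ then $[\rho:\mu]_n\le[\rho:\nu]_m\,[\nu:\mu]_n$, provided both factors are finite.
\item Let $n$ be a checkpoint of a system $\mu$ and let $\phi\ge0$ be bounded. Then $[\phi]_n\le D$ if and only if for each flat $p$ there is a $\cG_p$-measurable $w$ with $E^n_p\phi\le w$ and $E^nw\le D$.
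\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. For (2), let $D',\kappa'$ witness the first factor and $D,\kappa$ the second. Summing over the nodes of level $m$ that extend $\s$ gives
\begin{align*}
\rho\big([\s]\cap\{x_p\in U\}\big)
&\le D'\sum_{\beta\in(2^m)^p}\nu\big([\s]\cap\{x_p\succ\beta\}\big)\,\kappa'_\beta(U)\\
&\le D'D\,\mu(\s)\sum_\beta\kappa_{\s_p}([\beta])\,\kappa'_\beta(U).
\end{align*}
The last sum is a probability measure in $U$ which depends only on $\s_p$.

For (3), let $\mu_\alpha$ be the law of $x_p$ given $x_p\succ\alpha$. The measure $U\mapsto(\phi\mu)([\s]\cap\{x_p\in U\})/\mu(\s)$ has density $(E^n_p\phi)(\s,\cdot)$ with respect to $\mu_{\s_p}$. So the least measure dominating these measures for all $\s$ with $\s_p=\alpha$ has density
\[
w(x)=\max\{(E^n_p\phi)(y):y_p=x_p\}.
\]
Its total mass is the value of $E^nw$ on these nodes $\s$.
\end{proof}

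By (3), $[\phi]_n\le\sup\phi$. In particular $[\mu:\mu]_n=1$, so by (2) the quantity $[\rho:\mu]_n$ is nondecreasing along the checkpoints. Suppose that $\phi$ is simple and $\cF_l$-measurable, where $l$ is a checkpoint. Then so is the function $w$ just displayed, and $[\phi]_n=\max\phi$ at all checkpoints $n\ge l$. Hence it is decidable whether $\phi$ is $\Delta$-bounded.

\subsection{Meets}

\begin{lemma}\label{lem:block}
Let $m<l$ be checkpoints of a non-signalling measure, let $p,q$ be flats, and let $c=p\cap q$. Let $f$ be a bounded function of $x\rest m$, $x_p\rest l$ and $x_c$. Suppose that $|f|\le w$, where $w$ is $\cG_c$-measurable and $E^lw\le D$. Then for every node $\s$ of level $m$,
\[
E\big[\,|E^m_qf-E^m_cf|\bigm|\s\big]\le D\dep_{p,q}(\s,l).
\]
\end{lemma}

\begin{proof}
For each value $\gamma$ of $x_c\rest l$ extending $\s_c$, let $R(\gamma)$ be the maximum of $E[\,|E^m_qg-E^m_cg|\mid\s,\gamma]$ over the functions $g$ of $x_p\rest l$ with $|g|\le1$. Since $g$ can be chosen separately for each $\gamma$, we have $E[R\mid\s]=\dep_{p,q}(\s,l)$.

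Given $\s$ and $x_q$, the law of $x\rest l$ depends only on $\s$ and $x_q\rest l$. The same holds with $c$ in place of $q$. So in computing $E^m_qf$ and $E^m_cf$ we may treat $x_c$ as a fixed parameter, and
\[
E\big[\,|E^m_qf-E^m_cf|\bigm|\s,x_c\big]\le w(x_c)\,R(x_c\rest l).
\]
Finally $E[wR\mid\s]=E[(E^lw)R\mid\s]\le D\,E[R\mid\s]$.
\end{proof}

The next lemma says that, in a system, $x_q$ tells us little more about a function of $x_p$ than $x_{p\cap q}$ does. Sums over $m$ range over checkpoints.

\begin{lemma}\label{lem:meet}
Let $j\le n$ be checkpoints of a system and let $p,q$ be flats. Let $\phi\ge0$ be bounded, and let $f$ be $\cF_j\vee\cG_p$-measurable with $|f|\le E^j_p\phi$. Then
\[
E^n|E^n_qf-E^n_{p\cap q}f|\le\sum_{m\ge n}\dep(m)\,[\phi]_{m^+}.
\]
\end{lemma}

\begin{proof}
Let $c=p\cap q$ and $f_m=E^m_cf$. By martingale convergence $f_m\to f$ in $L^1$, so
\[
E^n_qf-E^n_cf=\sum_{m\ge n}E^n_q(f_{m^+}-f_m)=\sum_{m\ge n}E^n_q\big(E^m_qf_{m^+}-E^m_cf_{m^+}\big).
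\]
Fix $m$ and let $l=m^+$. Choose a $\cG_c$-measurable $w\ge E^l_c\phi$ with $E^lw\le[\phi]_l$. By Lemma~\ref{lem:commute}, $f_l$ is a function of $x\rest j$, $x_p\rest l$ and $x_c$, and
\[
|f_l|\le E^l_cE^j_p\phi=E^j_pE^l_c\phi\le w.
\]
Now apply Lemma~\ref{lem:block} to $f_l$, and sum over $m$.
\end{proof}

\subsection{Restoring the non-signalling condition}

\begin{lemma}\label{lem:repair}
Let $k<l$ be checkpoints of a system $\nu$, and let $\zeta>0$ be rational. Let $\chi$ be simple and $\cF_l$-measurable, with $[\chi]_k\le1$ and $\int\chi\,d\nu\ge1-\zeta$. We can compute a system $\nu'$, obtained from $\nu$ by replacing the blocks between $k$ and $l$ by a single block, such that $\|\nu'-\chi\nu\|=O(\zeta)$. The implied constant can be computed from the frame and the restriction of $\nu$ to $\cF_k$; it does not depend on $l$ or $\chi$.
\end{lemma}

\begin{proof}
For $\s$ of level $k$ define a measure on $(2^{l-k})^A$ by $\rho_\s(\tau)=(\chi\nu)(\s\tau)/\nu(\s)$. It has mass $1-O(\zeta)$, and its $p$-marginal is dominated by a probability measure depending only on $\s_p$. So if $\s_p=\s'_p$, the $p$-marginals of $\rho_\s$ and $\rho_{\s'}$ differ by $O(\zeta)$.

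For a flat $p$, let $U_p$ be the linear operator on signed measures which keeps the $p$-marginal and makes the other coordinates uniform and independent. Then $U_qU_p=U_{p\cap q}$, and $U_A$ is the identity. Define operators $V_p$ recursively by $U_p=\sum_{r\subseteq p}V_r$, where $r$ ranges over flats. Their norms are bounded in terms of the frame, and $V_p=V_pU_p$. If $p\subseteq q$ then $U_qV_p=V_p$. If $p\not\subseteq q$ then $U_qV_p=0$. This follows by induction on $p$, because
\[
\sum_{r\subseteq p,\ r\not\subseteq q}U_qV_r=U_qU_p-U_{p\cap q}=0.
\]

Let $\s^p$ be the node which agrees with $\s$ on $p$ and is zero elsewhere, and let $\rho'_\s=\sum_pV_p\,\rho_{\s^p}$. Then $U_q\rho'_\s=\sum_{p\subseteq q}V_p\,\rho_{\s^p}$ depends only on $\s_q$, and
\[
\|\rho'_\s-\rho_\s\|\le\sum_p\|V_pU_p(\rho_{\s^p}-\rho_\s)\|=O(\zeta).
\]
To every $\rho'_\s$ add the same measure, namely $\sum_{\s'}|\rho'_{\s'}-\rho_{\s'}|$ plus $\zeta$ times the uniform measure. The resulting measures are strictly positive, and their $q$-marginals still depend only on $\s_q$. Taking $q=\emptyset$ shows that they have a common total mass, which is $1+O(\zeta)$. Normalising gives the new block.
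\end{proof}

\section{The notion of forcing}\label{sec:forcing}

\subsection{Large classes}

\begin{definition}
A $\Pi^0_1$ class $P\subseteq\Omega$ is \emph{large via} a system $\mu$ if there are an order function $\Delta$ and a rational $\eps\in(0,1)$ such that every measure $\rho$ which is $\Delta$-bounded by $\mu$ and has $\rho(P)=0$ satisfies $\|\rho\|\le1-\eps$. The class is \emph{large} if it is large via some system.
\end{definition}

Our conditions are the large classes, ordered by inclusion. Taking $\rho=\mu$ shows that they are nonempty. The next lemma lets us search for witnesses to the failure of largeness.

\begin{lemma}\label{lem:simple}
Suppose that $\rho$ is $\Delta$-bounded by a system $\mu$, that $U$ is open, and that $\rho(U)>\gamma$. For every sufficiently large checkpoint $l$ there is a simple, $\cF_l$-measurable, $\Delta$-bounded $\phi$ such that $\supp\phi\subseteq U$, $\int\phi\,d\mu>\gamma$, and $\phi\mu\le\rho$ on $\cF_l$.
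\end{lemma}

\begin{proof}
For large $l$, the nodes $\s$ of level $l$ with $[\s]\subseteq U$ have total $\rho$-measure greater than $\gamma$. On these nodes let $\phi$ be a close rational approximation to $\rho(\s)/\mu(\s)$ from below, and elsewhere let $\phi=0$. As $\mu$ is non-signalling, $[\phi\mu:\rho]_l\le1$. By Lemma~\ref{lem:bounds}(2), $[\phi]_n\le\Delta(n)$ at checkpoints $n\le l$. At later checkpoints $[\phi]_n=\max\phi\le\Delta(l)$.
\end{proof}

\subsection{Passing tests}

\begin{lemma}\label{lem:test}
Let $P$ be large via $\mu$, let $p$ be a flat, and let $(l_i)$ be a computable increasing sequence of checkpoints. Let $(Z_i)$ be uniformly c.e.\ open sets such that membership of $x$ in $Z_i$ depends only on $x\rest{l_i}$ and $x_p$. Suppose that for some $C$ we have $\mu(Z_i\mid x_p)\le C2^{-i}$ for all $i$ and $x$. Then $P\setminus\bigcup_{i\ge i_0}Z_i$ is large via $\mu$ for some $i_0$.
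\end{lemma}

\begin{proof}
Let $\Delta,\eps$ witness that $P$ is large. By decreasing $\Delta$ we may assume that $\Delta(l_i)\le i+1$. Let $\rho$ be $\Delta$-bounded. With $\kappa_\alpha$ as in Definition~\ref{def:bounded} at level $l_i$,
\[
\rho(Z_i)\le(i+1)\sum_\alpha\mu(x_p\succ\alpha)\int\mu(Z_i\mid x_p=y)\,d\kappa_\alpha(y)\le C(i+1)2^{-i}.
\]
Choose $i_0$ so that these bounds, for $i\ge i_0$, sum to at most $\eps/2$. If $\rho$ vanishes on $P\setminus\bigcup_{i\ge i_0}Z_i$, then its restriction to the complement of $\bigcup_{i\ge i_0}Z_i$ is $\Delta$-bounded and vanishes on $P$. So $\|\rho\|\le1-\eps/2$.
\end{proof}

With $p=\emptyset$, the lemma applies to any computable sequence of clopen sets with $\mu(Z_i)=O(2^{-i})$. In the next application, $\mu(x_d\rest n\mid x_p)$ abbreviates $\mu(\{y:y_d\succ x_d\rest n\}\mid x_p)$.

\begin{lemma}\label{lem:random}
Let $P$ be large via $\mu$ and let $e$ be an order function. There is a class $P'\subseteq P$, large via $\mu$, such that for all $x\in P'$, all flats $p$ and all $d\in A$,
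\[
\MM^{x_p}(x_d\rest n)\le e(n)\,\mu(x_d\rest n\mid x_p)\quad\text{for almost all }n.
\]
\end{lemma}

\begin{proof}
We treat the pairs $(p,d)$ one at a time. Choose a computable increasing sequence of checkpoints $l_i$ with $e(l_i)\ge2^i$. Let $Z_i$ be the set of $x$ such that
\[
\MM^{x_p}(x_d\rest n)>2^i\mu(x_d\rest n\mid x_p)\quad\text{for some }n\le l_{i+1}.
\]
Summing over the minimal such strings $x_d\rest n$ shows that $\mu(Z_i\mid x_p)\le2^{-i}$. Apply Lemma~\ref{lem:test}. If $x\notin Z_i$, the required inequality holds for $l_i\le n\le l_{i+1}$.
\end{proof}

\subsection{Enlarging the frame}

A frame $(A',\cL')$ \emph{extends} $(A,\cL)$ if $A\subseteq A'$ and $\cL=\{p\cap A:p\in\cL'\}$.

\begin{lemma}\label{lem:extend}
Suppose that $(A',\cL')$ extends $(A,\cL)$ and that $P$ is large via $\mu$. Let $\mu'$ be the product of $\mu$ with the uniform measure on $(2^\w)^{A'\setminus A}$, with the checkpoints of $\mu$. Then $\mu'$ is a system, and $P\times(2^\w)^{A'\setminus A}$ is large via $\mu'$.
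\end{lemma}

\begin{proof}
The non-signalling condition and (S2) follow from independence. For (S1), let $p,q\in\cL'$ and let $f$ be a function of $x_p\rest{n^+}$ with $|f|\le 1$. Average $f$ over the bits in $[n,n^+)$ of the new coordinates in $p\setminus q$. This changes neither $E^n_qf$ nor $E^n_{p\cap q}f$. For each fixed value of the new coordinates in $p\cap q$, we are left with an expression of the kind maximised in the definition of $\dep_{p\cap A,q\cap A}$ for $\mu$. So $\dep(n)$ does not increase.

For largeness it suffices to show that if $\rho$ is the projection of a measure $\rho'$ to $\Omega$, then $[\rho:\mu]_n\le[\rho':\mu']_n$. Given $p\in\cL$, choose $p'\in\cL'$ with $p'\cap A=p$. Sum the inequality of Definition~\ref{def:bounded} for $p'$ over the values $\xi$ of the first $n$ bits of the new coordinates. We obtain the inequality for $\rho$ and $p$, in which $\kappa_{\s_p}$ is the average over $\xi$ of the projections of the measures $\kappa_{(\s,\xi)_{p'}}$.
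\end{proof}

\section{Fusion}\label{sec:fusion}

\subsection{Weights}

Let $\delta=1/|\cL|$.

\begin{lemma}\label{lem:weights}
For each $I\subseteq A$ there is a rational probability distribution $(\lambda_p(I))_{p\in\cL}$, concentrated on the flats contained in $I$, such that $\lambda_A(A)=\delta^{|A|}$ and, for all flats $q$ and $c$,
\[
\sum_{p\,:\,p\cap q=c}\lambda_p(I)=\lambda_c(I\cap q).
\]
\end{lemma}

\begin{proof}
By downward recursion, the equations
\[
\sum_{p\supseteq r}\lambda_p(I)=\begin{cases}\delta^{|r|}&\text{if }r\subseteq I,\\0&\text{otherwise,}\end{cases}\qquad(r\in\cL)
\]
have a unique solution, and it vanishes on the flats not contained in $I$. Inductively $0\le\lambda_r(I)\le\delta^{|r|}$, since the flats $p\supsetneq r$ contribute at most $|\cL|\delta^{|r|+1}=\delta^{|r|}$. The equation for $r=\emptyset$ says that the total is $1$. The image of $\lambda(I)$ under $p\mapsto p\cap q$ satisfies the equations for $I\cap q$, and so equals $\lambda(I\cap q)$.
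\end{proof}

\subsection{One step}

For a node $v$ let $I_v(x)=\{d\in A:v_d\prec x_d\}$. Given a system and a simple function $\phi$, let
\begin{equation}\label{eq:psi}
\phi_p=E^0_p\phi,\qquad\psi=\sum_{p\in\cL}\lambda_p(I_v)\,\phi_p .
\end{equation}
Above $v$, the density $\psi$ follows $\phi$ with probability $\delta^{|A|}$. Elsewhere it follows only marginals of $\phi$, in proportions which prevent signalling.

\begin{lemma}\label{lem:step}
Suppose that we are given a system $\nu$, a node $v$, a number $k^*$ at least the level of $v$, an order function $\Delta$ and a rational $\eps>0$. We can compute a checkpoint $k\ge k^*$, an order function $\Delta^*$ and a rational $\zeta\in(0,\eps]$ with the following property.

Let $\phi$ be simple and $\Delta^*$-bounded by $\nu$, with $\int\phi\,d\nu>1-\zeta$, and let $l^*\in\w$. Then we can compute a checkpoint $l>k,l^*$ for which $\phi$ is $\cF_l$-measurable, and a system $\nu'$ obtained from $\nu$ by replacing the blocks between $k$ and $l$ by a single block, such that:
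\begin{enumerate}
\item[(a)] $\int\phi\,d\nu\le1$, and $\|\nu'-\psi\nu\|\le\eps$ for $\psi$ as in \eqref{eq:psi};
\item[(b)] $\nu'(\supp\phi\mid\s)\ge\delta^{|A|}/2$ for every node $\s$ of level $k$ extending $v$;
\item[(c)] there is an $\cF_l$-measurable $\theta\colon\Omega\to[0,1]$ such that $\int\theta\,d\nu'\ge1-\eps$, the measure $\theta\nu'$ is $\Delta$-bounded by $\nu$, and $[\theta\nu':\nu]_k\le1$;
\item[(d)] if $p,q$ are flats, $\s$ has level $k$, and $I_v\subseteq p$ on $[\s]$, then $\dep_{p,q}(\s,l)\le\eps$ in $\nu'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expectations refer to $\nu$. Let $C$ be its constant in (S1). If $n$ is its $i$th checkpoint, let $\eta(n)=C\sum_{j\ge i}(j+2)2^{-j}$. Choose $k\ge k^*$ with $\eta(k)\le\eps/4$.

All constants implied below by $O(\zeta)$ can be computed from the frame and the restriction of $\nu$ to $\cF_k$. So we can fix $\zeta$ at this point, small enough for the estimates which follow. Choose a checkpoint $k'\ge k$ with $|\cL|\sum_{n\ge k'}\eta(n)\le\zeta$. Let $\Delta^*\le\Delta$ be an order function which equals $1$ on $[0,k']$ and is at most $i+1$ at the $i$th checkpoint. Given $\phi$ and $l^*$, choose a checkpoint $l>k',l^*$ for which $\phi$ is $\cF_l$-measurable. Write $I$ for $I_v$.

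We first trim $\psi$ to a $\Delta^*$-bounded function. For each checkpoint $n\in[k',l]$ and each flat $c$, choose a simple function $w_{n,c}$ of $x_c\rest l$ with $E^n_c\phi\le w_{n,c}$ and $E^nw_{n,c}\le\Delta^*(n)$. If $c=p\cap q$, then Lemma~\ref{lem:commute} gives $E^n_c\phi_p=E^0_pE^n_c\phi\le w_{n,c}$. So by Lemma~\ref{lem:meet},
\begin{equation}\label{eq:excess}
E^n\big(E^n_q\phi_p-w_{n,p\cap q}\big)_+\le\eta(n),
\end{equation}
where $(\cdot)_+$ is the positive part. Using Lemma~\ref{lem:weights}, let
\[
W_{n,q}=\sum_p\lambda_p(I)\,w_{n,p\cap q}=\sum_{c\subseteq q}\lambda_c(I\cap q)\,w_{n,c}.
\]
The second expression shows that $W_{n,q}$ is $\cG_q$-measurable. As $I$ is $\cF_k$-measurable, we have $E^nW_{n,q}\le\Delta^*(n)$, and \eqref{eq:excess} gives $\int(E^n_q\psi-W_{n,q})_+\,d\nu\le\eta(n)$. Let
\[
\chi=\psi\cdot\min\Big\{1,\ \min_{n,q}\frac{W_{n,q}}{E^n_q\psi}\Big\},
\]
ignoring fractions with denominator $0$. Then $\chi$ is simple and $\cF_l$-measurable, and $E^n_q\chi\le W_{n,q}$. So $[\chi]_n\le\Delta^*(n)$ at the checkpoints in $[k',l]$, and hence at all checkpoints, by the remarks after Lemma~\ref{lem:bounds}. Also
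\[
\int(\psi-\chi)\,d\nu\le\sum_{n,q}\int(E^n_q\psi-W_{n,q})_+\,d\nu\le\zeta.
\]

Since $[\phi]_k\le1$, we have $E^k\phi_p=E^0_pE^k\phi\le1$ for every flat $p$. Each $\phi_p$ has integral greater than $1-\zeta$, so $E^k\phi_p=1-O(\zeta)$. Hence $\int\chi\,d\nu=1-O(\zeta)$. Let $\nu'$ be given by Lemma~\ref{lem:repair}, and let $\psi'=d\nu'/d\nu$. Then
\begin{equation}\label{eq:close}
E^k|\psi-\chi|=O(\zeta),\qquad E^k|\psi'-\chi|=O(\zeta).
\end{equation}
This gives (a). It gives (b) because $\psi\ge\delta^{|A|}\phi$ on $[v]$. For (c) let $\theta=\min\{1,\chi/\psi'\}$, so that $\theta\nu'=\min\{\psi',\chi\}\nu$.

For (d), let $c=p\cap q$ and let $f$ be a function of $x_p\rest l$ with $|f|\le1$. Let $g$ be $f$ minus its $\nu'$-conditional expectation given $\cF_k\vee\cG_c$. Then $g$ is $\cF_k\vee\cG_p$-measurable, $|g|\le2$, and $E^k_c(g\psi')=0$. By Bayes' formula, and since $\nu'(\s)=\nu(\s)$, the quantity to be bounded equals
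\[
E\big[\,|E^k_q(g\psi')-E^k_c(g\psi')|\bigm|\s\big].
\]
On $[\s]$ we have $I\subseteq p$, and so $\psi=E^k_p\psi$ there. By \eqref{eq:close}, replacing $\psi'$ by $E^k_p\chi$ therefore changes the quantity by $O(\zeta)$. Since $|gE^k_p\chi|\le E^k_p(2\chi)$, Lemma~\ref{lem:meet} bounds the result by $2\eta(k)\le\eps/2$.
\end{proof}

\subsection{The construction}\label{subsec:construction}

Let $P$ be large via $\mu$, as witnessed by $\Delta$ and $\eps$. A \emph{rule} is an algorithm which takes a number $i$, a finite modification $\nu$ of $\mu$, an order function $\Delta^*$ and a rational $\zeta>0$. It returns a number $l^*$ and a simple function $\phi$ which is $\Delta^*$-bounded by $\nu$ and has $\int\phi\,d\nu>1-\zeta$.

Given a rule, we compute finite modifications $\mu=\nu_0,\nu_1,\dots$ and levels $0=n_0<n_1<\cdots$. The construction has stages $i$, each consisting of finitely many steps. Steps are numbered consecutively throughout, and step $s$ passes from $\nu_s$ to $\nu_{s+1}$.

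At the start of stage $i$, the current system $\nu$ has the checkpoints and blocks of $\mu$ from $n_i$ on. For a checkpoint $m>n_i$, call a node $v$ of level $m$ \emph{heavy} if for some flat $p$ and some $d\notin p$,
\[
\nu\big(x_d\succ v_d\bigm|x\rest{n_i}=v\rest{n_i},\ x_p\succ v_p\big)>4^{-i}.
\]
For $v=y\rest m$, this probability decreases with $m$ to $\nu(\{x:x_d=y_d\}\mid y\rest{n_i},y_p)$. By (S2) the limit is $0$ for almost every $y$. So we can find a checkpoint $m_i>n_i$ such that, above each node of level $n_i$, the heavy nodes of level $m_i$ have conditional probability at most $4^{-i}$.

Choose $T\ge1$ with $(1-\delta^{|A|}/2)^T\le2^{-i}$, and make a list in which each node of level $m_i$ occurs $T$ times. We take one step $s$ for each entry $v_s$ of the list. Choose positive rationals $\eps_s$ whose sum over these steps is at most $\eps2^{-i-3}$.

At step $s$, apply Lemma~\ref{lem:step} to $\nu_s$, $v_s$, the order function $\Delta_s=\lfloor\Delta^{2^{-s-2}}\rfloor$ and $\eps_s$. Take $k^*=\max\{m_i,l_{s-1}\}$, where $l_{-1}=0$, and let the rule supply $\phi$ and $l^*$. We obtain levels $k_s<l_s$, a function $\theta_s$ and the system $\nu_{s+1}$. We say that $x$ is \emph{caught} at step $s$ if $x\in[v_s]\cap\supp\phi$.

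End the stage by choosing a checkpoint $n_{i+1}$ of $\mu$, beyond the last $l_s$, so large that (S1) guarantees $\sum_{n\ge n_{i+1}}\dep(n)\le2^{-i-1}$ in $\mu$.

Let $\mu'$ be the limit of the measures $\nu_s$. It agrees with $\nu_{s+1}$ on $\cF_{k_{s+1}}$, and so on $\cF_{l_s}$. Call a checkpoint of $\mu$ \emph{fine} if it lies in none of the open intervals $(k_s,l_s)$. With the fine checkpoints, each block of $\mu'$ is a block of some $\nu_s$, so $\mu'$ is non-signalling. Let $N_i$ be the clopen set of points which are not caught at any step of stage $i$.

\begin{proposition}\label{prop:fusion}
With the checkpoints $n_0,n_1,\dots$, the measure $\mu'$ is a system. The class $P$ is large via $\mu'$, and $\mu'(N_i)\le2^{-i}$ for all $i$.
\end{proposition}

\begin{proof}
Expectations refer to $\mu'$. Whether $x$ was caught before step $s$ is determined by $x\rest{k_s}$. So Lemma~\ref{lem:step}(b) and the choice of $T$ give $\mu'(N_i)\le2^{-i}$.

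Let $B_i$ be the set of $x$ for which $x\rest{m_i}$ is heavy. By the definition of heaviness, for every flat $p$, every $d\notin p$ and every $\beta\in2^{m_i}$,
\begin{equation}\label{eq:light}
\mu'\big(\{x_d\succ\beta\}\setminus B_i\bigm|\cF_{n_i}\vee\cG_p\big)\le4^{-i}.
\end{equation}
As $\mu'(B_i)\le4^{-i}$, it follows that a $p$-pair satisfies
\begin{equation}\label{eq:pair}
\Pr\big(x_d\rest{m_i}=y_d\rest{m_i}\big)\le2\cdot4^{-i}.
\end{equation}
This gives (S2).

\smallskip

We verify (S1). Fix $i\ge1$, a node $\s$ of level $n=n_i$, and flats $p,q$; let $c=p\cap q$. Let $f$ be a function of $x_p\rest{n_{i+1}}$ with $|f|\le1$. Let $g$ be a function of $x_q\rest{n_{i+1}}$ with $|g|\le1$ which on $[\s]$ is the sign of $E^n_qf-E^n_cf$.

In this part of the proof, $m$ ranges over the fine checkpoints in $[n_i,n_{i+1})$, and $m^+$ is the next fine checkpoint. Let $\partial_m=E^{m^+}_c-E^m_c$. By Lemma~\ref{lem:commute}, $\partial_mf$ is $\cG_p$-measurable and $E^{m^+}_cg$ is $\cG_q$-measurable. By orthogonality of martingale differences,
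\begin{equation}\label{eq:martingale}
E\big[\,|E^n_qf-E^n_cf|\bigm|\s\big]=E[(f-E^n_cf)g\mid\s]=\sum_mE[\partial_mf\,\partial_mg\mid\s].
\end{equation}
For a node $\tau$ of level $m$, Lemma~\ref{lem:block} applied to $E^{m^+}_cf$ gives
\[
E[\partial_mf\,\partial_mg\mid\tau]=E\big[(E^m_q\partial_mf)(E^{m^+}_cg)\bigm|\tau\big]\le\dep_{p,q}(\tau,m^+).
\]
So the unchanged blocks of $\mu$ contribute at most $2^{-i}$ to \eqref{eq:martingale}.

The other terms have $m=k_s$ for a step $s$ of stage $i$. Let $D_s=\{x:I_{v_s}(x)\not\subseteq p\}$. By Lemma~\ref{lem:step}(d), the parts of these terms outside the sets $D_s$ contribute at most $\sum_s\eps_s\le2^{-i}$. By the Cauchy--Schwarz inequality, and since $\sum_mE[(\partial_mg)^2\mid\s]\le1$, what remains is at most the square root of
\[
\sum_sE\big[1_{D_s}(\partial_{k_s}f)^2\bigm|\s\big].
\]
We have $\sum_sE^{m_i}\big((\partial_{k_s}f)^2\big)\le1$, so the part of this sum inside $B_i$ is at most $\mu'(B_i\mid\s)\le4^{-i}$. By \eqref{eq:light}, $E^n_p1_{D_s\setminus B_i}\le|A|4^{-i}$. Since $\partial_{k_s}f$ is $\cG_p$-measurable, the part outside $B_i$ is at most
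\[
|A|4^{-i}\sum_sE\big[(\partial_{k_s}f)^2\bigm|\s\big]\le|A|4^{-i}.
\]
Altogether $\dep_{p,q}(\s,n_{i+1})\le\big(2+\sqrt{|A|+1}\big)2^{-i}$. This bound is trivial for $i=0$, so (S1) holds.

\smallskip

It remains to show that $P$ is large via $\mu'$. Let $\Theta_s=\prod_{j<s}\theta_j$, which is $\cF_{k_s}$-measurable. We claim that at each checkpoint $n$ of $\mu$,
\[
[\Theta_s\nu_s:\mu]_n\le\prod_{j<s}\Delta_j(n)\le\Delta(n)^{1/2}.
\]
This is clear for $s=0$. The level $m=\max\{n,k_s\}$ is a checkpoint of $\nu_s$, and Lemmas~\ref{lem:bounds}(1) and~\ref{lem:step}(c) give
\[
[\Theta_{s+1}\nu_{s+1}:\Theta_s\nu_s]_m\le[\theta_s\nu_{s+1}:\nu_s]_m\le\Delta_s(n).
\]
The claim follows by induction, using Lemma~\ref{lem:bounds}(2).

Let $\Delta'$ be an order function with $\Delta'(n_{i+1})\le\min\{i+1,\Delta(n_i)^{1/2}\}$ for all $i$. Suppose that $\rho$ is $\Delta'$-bounded by $\mu'$ and that $\rho(P)=0$. Let $\Theta=\prod_s\theta_s$. Consider a checkpoint $n\in[n_i,n_{i+1})$ of $\mu$, and let $s$ be the first step of stage $i+1$. Then $\Theta_s$ is $\cF_{n_{i+1}}$-measurable, and $\nu_s$ agrees with $\mu'$ on $\cF_{n_{i+1}}$. So
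\[
[\Theta\rho:\mu]_n\le[\Theta_s\rho:\Theta_s\nu_s]_{n_{i+1}}\,[\Theta_s\nu_s:\mu]_n\le\Delta'(n_{i+1})\,\Delta(n)^{1/2}\le\Delta(n).
\]
Thus $\Theta\rho$ is $\Delta$-bounded by $\mu$, and $\|\Theta\rho\|\le1-\eps$. For each step $s$ of stage $i$,
\[
\int(1-\theta_s)\,d\rho\le(i+1)\int(1-\theta_s)\,d\mu'\le(i+1)\eps_s.
\]
Hence $\|\rho\|\le1-\eps+\eps\sum_i(i+1)2^{-i-3}=1-\eps/2$.
\end{proof}

\section{The degrees below the generic}\label{sec:functionals}

The goal of this section is the following.

\begin{proposition}\label{prop:functional}
Let $P$ be large and let $\Phi$ be a Turing functional from $\Omega$ to $\w^\w$. There is a large $P'\subseteq P$ such that either
\begin{enumerate}
\item $\Phi(x)$ is partial for all $x\in P'$; or
\item for some flat $t$, $\Phi(x)$ is total and $\Phi(x)\equiv_\Tur x_t$ for all $x\in P'$.
\end{enumerate}
\end{proposition}

We use the construction of Section~\ref{subsec:construction} three times, with three different rules. In each, we use the fact that disjointness of a clopen set from a $\Pi^0_1$ class is a c.e.\ condition.

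\subsection{Totality}

\begin{proposition}\label{prop:total}
If $P$ is large and $G\subseteq\Omega$ is $\Pi^0_2$, then some large subclass of $P$ is either contained in $G$ or disjoint from $G$.
\end{proposition}

\begin{proof}
Write $G=\bigcap_iG_i$, where the sets $G_i$ are decreasing and uniformly c.e.\ open. If some $P\setminus G_i$ is large then we are done, so suppose that none is. By Lemma~\ref{lem:simple}, we obtain a rule by searching, on input $(i,\nu,\Delta^*,\zeta)$, for a suitable $\phi$ whose support is disjoint from $P\setminus G_i$. Run the construction with this rule. Then $P\setminus N_i\subseteq G_i$ for all $i$. By Proposition~\ref{prop:fusion} and Lemma~\ref{lem:test}, some class $P\setminus\bigcup_{i\ge i_0}N_i$ is large, and it is contained in $G$.
\end{proof}

\begin{corollary}\label{cor:baire}
If a large class $P$ is covered by countably many $\Pi^0_2$ classes, then one of them contains a large subclass of $P$.
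\end{corollary}

\begin{proof}
Otherwise we could choose a decreasing sequence of large subclasses of $P$ which avoid the given classes one after another. By compactness they have a common point, and this point is not covered.
\end{proof}

\subsection{Removing atoms}

For the next two lemmas fix a large class $P$, a flat $t\ne\emptyset$, and a total computable map $\Gamma\colon\Omega\to2^\w$ such that $\Gamma(x)$ depends only on $x_t$. For a system $\nu$ let
\[
G_\nu=\big\{x:\nu\big(\Gamma^{-1}\{\Gamma(x)\}\bigm|x_p\big)=0\text{ for every flat }p\subsetneq t\big\}.
\]
This set is $\cG_t$-measurable. It is unchanged by finite modifications of $\nu$.

\begin{lemma}\label{lem:atoms}
Suppose that every large subclass of $P$ contains a point $x$ such that $\Gamma(x)\nle_\Tur x_p$ for all flats $p\subsetneq t$. Then $P$ is large via a system $\mu'$ with $\mu'(P\setminus G_{\mu'})=0$.
\end{lemma}

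\begin{proof}
We describe a rule. Given $\nu$, $\Delta^*$ and $\zeta$, let $Q_m$ be the set of $x\in P$ such that
\[
\nu\big(\Gamma^{-1}[\Gamma(x)\rest m]\bigm|x_p\big)\ge\zeta\quad\text{for some flat }p\subsetneq t.
\]
These classes are decreasing and uniformly $\Pi^0_1$. If $x\in\bigcap_mQ_m$, then for some flat $p\subsetneq t$ the real $\Gamma(x)$ is an atom of an $x_p$-computable measure, and so $\Gamma(x)\le_\Tur x_p$. Hence $\bigcap_mQ_m$ is not large. By Lemma~\ref{lem:simple} and compactness, a search will find a suitable $\phi$ and a number $m$ with $\supp\phi\cap Q_m=\emptyset$. Return $\phi$, together with a level $l^*$ such that $x\rest{l^*}$ determines $\Gamma(x)\rest m$.

Let $\mu'$ be the resulting system. Fix a flat $p\subsetneq t$, and let $(x,y)$ be a $p$-pair for $\mu'$. It suffices to show that the event
\begin{equation}\label{eq:collision}
x\in P\quad\text{and}\quad\Gamma(x)=\Gamma(y)
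\end{equation}
has probability $0$. Fix a stage $i$. By Proposition~\ref{prop:fusion} and \eqref{eq:pair}, except with probability $O(2^{-i})$, there is a step $s$ of stage $i$ such that $x$ is caught at step $s$ and $I_{v_s}(y)=p$.

Consider one step $s$, with its $\phi$, $\psi$ and $m$. Let $\psi'=d\nu_{s+1}/d\nu_s$, and let expectations refer to $\nu_s$. On the set $\{I_{v_s}=p\}$, the function $\psi$ equals $u=\sum_{c\subseteq p}\lambda_c(p)\phi_c$. This function is $\cG_p$-measurable and has integral at most $1$. Suppose that $x\in P$ is caught at step $s$, and let
\[
Y=\{y:I_{v_s}(y)=p\text{ and }\Gamma(y)\rest m=\Gamma(x)\rest m\}\in\cF_{l_s}.
\]
As $x\notin Q_m$, we have $\nu_s(Y\mid x_p)\le\eps_s$. Bayes' formula gives
\[
\mu'(Y\mid x_p)=\nu_{s+1}(Y\mid x_p)\le\frac{\eps_su+E^0_p|\psi'-\psi|}{E^0_p\psi'}(x).
\]
The right side is a function of $x_p\rest{l_s}$. Its integral with respect to $\mu'$, or equivalently $\nu_{s+1}$, is $\eps_s\int u\,d\nu_s+\|\nu_{s+1}-\psi\nu_s\|\le2\eps_s$.

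Summing over the steps of stage $i$, we see that \eqref{eq:collision} has probability $O(2^{-i})$. Now let $i\to\infty$.
\end{proof}

\subsection{Splitting}

\begin{lemma}\label{lem:split}
Suppose that $P$ is large via $\mu$ and that $\mu(P\setminus G_\mu)=0$. Then there is a large $P'\subseteq P$ such that $x_t\le_\Tur\Gamma(x)$ for all $x\in P'$.
\end{lemma}

\begin{proof}
Let $\nu$ be a finite modification of $\mu$, let $\Delta^*$ be an order function, and let $\zeta>0$. We claim that there are a simple $\Delta^*$-bounded $\phi$ with $\int\phi\,d\nu>1-\zeta$, and a clopen $H\subseteq2^\w$, such that
\begin{equation}\label{eq:marker}
P\cap\supp\phi\subseteq\Gamma^{-1}H,\qquad\int_{\Gamma^{-1}H}\phi_q\,d\nu<\zeta\quad\text{for all flats }q\not\supseteq t.
\end{equation}

Let $G=G_\nu=G_\mu$, and let $N$ be a large integer. Choose a checkpoint $n$ with $\Delta^*(n)\ge N$ and $\sum_{m\ge n}\dep(m)\le N^{-2}$. For a length $j$, form $H$ at random by including each cylinder $[\gamma]$, for $\gamma\in2^j$, independently with probability $1/N$. Let
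\[
f=1_G\cdot(N1_{\Gamma^{-1}H}-1),\qquad\chi=1+f.
\]
These functions are $\cG_t$-measurable, and $0\le\chi\le N$.

Fix a flat $c\subsetneq t$, and let $\pi_\gamma=E^n_c1_{G\cap\Gamma^{-1}[\gamma]}$. At each point, the mean of $(E^n_cf)^2$ over the choice of $H$ is
\[
(N-1)\sum_{\gamma\in2^j}\pi_\gamma^2\le N\max_{\gamma\in2^j}\pi_\gamma .
\]
By the definition of $G$, the image under $\Gamma$ of the restriction of $\nu(\cdot\mid x_c)$ to $G$ has no atoms. This remains true after conditioning on $x\rest n$. So the right side tends to $0$ pointwise as $j\to\infty$. Also, the mean of $\nu(\Gamma^{-1}H)$ is $1/N$. By dominated convergence and Markov's inequality, for large $j$ we can fix $H$ so that
\[
\nu(\Gamma^{-1}H)\le2/N,\qquad\int|E^n_cf|\,d\nu\le1/N\quad\text{for all flats }c\subsetneq t.
\]
If $q\not\supseteq t$ then $q\cap t\subsetneq t$. Since $|f|\le N$, Lemma~\ref{lem:meet} gives
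\begin{equation}\label{eq:flat}
\int|E^n_q\chi-1|\,d\nu\le2/N\quad\text{for all flats }q\not\supseteq t.
\end{equation}

Let $\chi'=\chi/\max\{1,\max_{q\not\supseteq t}E^n_q\chi\}$. By \eqref{eq:flat}, $\int\chi'\,d\nu\ge1-2(|\cL|+1)/N$. If $q\not\supseteq t$ then $E^n_q\chi'\le1$. If $q\supseteq t$, consider $w=\chi/\max\{1,E^n\chi\}$. It is $\cG_t$-measurable by Lemma~\ref{lem:commute}, and $\chi'\le w$; so $E^n_q\chi'\le w$, while $E^nw\le1$. Hence $[\chi']_n\le1$. Since also $\chi'\le N\le\Delta^*(n)$, the function $\chi'$ is $\Delta^*$-bounded.

The function $\chi'$ vanishes on $G\setminus\Gamma^{-1}H$, and $\nu(P\setminus G)=0$. So $\chi'\nu$ is concentrated on the open set $(\Omega\setminus P)\cup\Gamma^{-1}H$. Apply Lemma~\ref{lem:simple} to it, with $l$ so large that $\Gamma^{-1}H\in\cF_l$. For large $N$, the resulting $\phi$ has integral greater than $1-\zeta$, and it satisfies the first part of \eqref{eq:marker}. For $q\not\supseteq t$, the function $E^0_q1_{\Gamma^{-1}H}$ is $\cF_l$-measurable, so by \eqref{eq:flat},
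\[
\int_{\Gamma^{-1}H}\phi_q\,d\nu=\int\phi\,E^0_q1_{\Gamma^{-1}H}\,d\nu\le\int\chi\,E^0_q1_{\Gamma^{-1}H}\,d\nu=\int_{\Gamma^{-1}H}E^0_q\chi\,d\nu\le\frac4N.
\]
This proves the claim.

\smallskip

The conditions in \eqref{eq:marker} are c.e. So we obtain a rule by searching for $\phi$ and $H$, and returning $\phi$ with a level $l^*$ such that $\Gamma^{-1}H\in\cF_{l^*}$. Let $\mu'$ be the resulting system, and let $H_s$ be the set found at step $s$. Let
\[
Y_s=\{x:\Gamma(x)\in H_s\text{ and }t\not\subseteq I_{v_s}(x)\}.
\]
On $Y_s$, only flats $q\not\supseteq t$ contribute to the function $\psi$ of step $s$. By \eqref{eq:marker} and Lemma~\ref{lem:step}(a), $\mu'(Y_s)\le(|\cL|+1)\eps_s$.

Let $Z_i$ be the union of $N_i$ and the sets $Y_s$ for the steps $s$ of stage $i$. Then $\mu'(Z_i)=O(2^{-i})$. By Lemma~\ref{lem:test}, some class $P'=P\setminus\bigcup_{i\ge i_0}Z_i$ is large.

Let $x\in P'$ and $i\ge i_0$. Since $x\notin N_i$, there is a step $s$ of stage $i$ with $\Gamma(x)\in H_s$, and we can find one using $\Gamma(x)$. For any such step we have $t\subseteq I_{v_s}(x)$, because $x\notin Y_s$. That is, $x_t\rest{m_i}=(v_s)_t$. So $\Gamma(x)$ computes $x_t$.
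\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:functional}]
By Proposition~\ref{prop:total} we may assume that $\Phi$ is total on $P$. Coding a function $f$ by $0^{f(0)}10^{f(1)}1\cdots$, we may also assume that $\Phi$ takes values in $2^\w$.

Let $t$ be a minimal flat for which there are a large $Q\subseteq P$ and a functional $\Psi$ with $\Phi(x)=\Psi(x_t)$ for all $x\in Q$. There is such a flat, since $A$ has this property. Replace $P$ by $Q$. If $t=\emptyset$ we are done, so suppose not.

The projection of $P$ to $(2^\w)^t$ is a $\Pi^0_1$ class. Define $\Gamma(x)(n)$ by running the computation $\Psi(x_t)(n)$ until it returns a bit, or until $x_t$ is seen to lie outside this projection; in the second case output $0$. Then $\Gamma$ is total, depends only on $x_t$, and agrees with $\Phi$ on $P$.

For each flat $p\subsetneq t$ and each functional $\Lambda$, the class $\{x:\Lambda(x_p)=\Gamma(x)\}$ is $\Pi^0_2$. By Corollary~\ref{cor:baire} and the minimality of $t$, these classes do not cover any large subclass of $P$. This is the hypothesis of Lemma~\ref{lem:atoms}. That lemma and Lemma~\ref{lem:split} give a large $P'\subseteq P$ on which $\Phi(x)\equiv_\Tur x_t$.
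\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{The initial segment}

We prove Theorems~\ref{thm:main} and~\ref{thm:complexity} together. We may assume that $L$ has more than one element, and it suffices to consider order functions $h$ with $h(n)\le n+1$.

Let $A_\w$ be the countably infinite set of pairs $(a,h)$, where $a\in L\setminus\{0\}$ and $h$ is such an order function. We call $a$ the \emph{type} of $(a,h)$. For finite $S\subseteq A_\w$ let $\bigvee S$ be the join of the types of its elements, with $\bigvee\emptyset=0$.

Fix an enumeration of $A_\w$, and let $A_s$ consist of its first $s$ elements. The flats of $A_s$ are the sets
\[
p^s_b=\{(a,h)\in A_s:a\le b\}\qquad(b\in L).
\]
If $S=p^s_b\cap p^s_{b'}$ then $S=p^s_{\bigvee S}$. So we obtain a frame, and each of these frames extends the preceding one. Each frame is a finite object, so no effectiveness of $L$ is needed.

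We choose large classes $P_s\subseteq(2^\w)^{A_s}$, each projecting into the preceding one. We also choose order functions $e_s$ such that for all $x\in P_s$, all $d=(a,h)\in A_s$ and all flats $p$ of $A_s$ with $d\notin p$,
\begin{equation}\label{eq:promise}
\MM^{x_p}(x_d\rest n)=O\big(2^{h(n)-n}/e_s(n)\big).
\end{equation}
The frame $A_0$ is empty; we let $P_0$ be the one-point space and $e_0$ any order function.

Suppose that $P_s$ is large via $\mu$. By decreasing $e_s$ we may assume that $e_s\le2^h$, where $(a,h)$ is the new element of $A_{s+1}$. Let $e_{s+1}=\lfloor\sqrt{e_s}\rfloor$. By Lemma~\ref{lem:extend}, $P_s\times2^\w$ is large via the product system $\mu'$. Let $p$ be a flat of $A_{s+1}$ and let $d\notin p$. If $d$ is the new coordinate then $\mu'(x_d\rest n\mid x_p)=2^{-n}$. Otherwise, with $q=p\cap A_s$,
\[
\mu'(x_d\rest n\mid x_p)=\mu(x_d\rest n\mid x_q)=O\big(\MM^{x_q}(x_d\rest n)\big),
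\]
since $\mu(\cdot\mid x_q)$ is computable from $x_q$. In both cases, for $x\in P_s\times2^\w$, the quantity $\mu'(x_d\rest n\mid x_p)$ obeys the bound on the right of \eqref{eq:promise}. Apply Lemma~\ref{lem:random} with $e=e_{s+1}$. Since $e_{s+1}/e_s\le1/e_{s+1}$, we obtain a large subclass on which \eqref{eq:promise} holds for $s+1$.

Now apply Proposition~\ref{prop:functional} in turn to the finitely many maps $x\mapsto\Phi_j(x_S)$, where $j\le s$, $S\subseteq A_{s+1}$, and $\Phi_j$ is the $j$th Turing functional. The resulting class is $P_{s+1}$.

\smallskip

By compactness there is an $x\in(2^\w)^{A_\w}$ with $x_{A_s}\in P_s$ for all $s$. The right side of \eqref{eq:promise} tends to $0$. So
\begin{equation}\label{eq:nonreduction}
x_d\nle_\Tur x_p\quad\text{whenever $p$ is a flat of $A_s$ and }d\in A_s\setminus p.
\end{equation}
We claim that for finite $S\subseteq A_\w$ and $d\in A_\w$ of type $a$,
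\[
x_d\le_\Tur x_S\iff a\le\textstyle\bigvee S.
\]
Take $s$ large, so that in particular $S\cup\{d\}\subseteq A_s$. If $a\nle\bigvee S$, apply \eqref{eq:nonreduction} to the flat $p^s_{\bigvee S}$, which contains $S$. Conversely, suppose that $a\le\bigvee S$. The construction, applied to the identity functional, gives $x_S\equiv_\Tur x_t$ for some flat $t=p^s_b$. By \eqref{eq:nonreduction} we have $S\subseteq t$. So $a\le\bigvee S\le b$, whence $d\in t$ and $x_d\le_\Tur x_S$.

It follows that $x_S\le_\Tur x_{S'}$ if and only if $\bigvee S\le\bigvee S'$. We may therefore define $\dd_a=\deg_\Tur(x_S)$ for any finite $S$ with $\bigvee S=a$. This is an embedding of upper semilattices.

Let $f$ be a function computable from $\dd_a$, say $f=\Phi_j(x_S)$. At a late stage $s$ of the construction, the second alternative of Proposition~\ref{prop:functional} must have held for this functional. So $f\equiv_\Tur x_t$ for some flat $t$, which shows that the range of the embedding is an ideal. Moreover, the functional is total on the $\Pi^0_1$ class $P_{s+1}$. By compactness its values there have a computable bound. So $\dd_a$ is hyperimmune-free.

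Finally let $X=x_{(a,h)}$, which has degree $\dd_a$. Suppose that $a\nle b$ and $Y\in\dd_b$. For large $s$ we have $Y\equiv_\Tur x_{p^s_b}$, so \eqref{eq:promise} gives $\MM^Y(X\rest n)=O(2^{h(n)-n})$. This is the inequality of Theorem~\ref{thm:complexity}. Prefix-free complexity is at least a priori complexity, up to a constant, so for $h(n)=o(n)$ the real $X$ has effective Hausdorff dimension $1$ relative to $Y$.

The passage to DNC functions is standard (see~\cite{KMS}). If $J^Y(n)$ converges to the code of a string $\tau$, then $\MM^Y(\tau)\ge\gamma/(n+1)^2$ for a fixed $\gamma>0$. So for $h(n)=o(n)$, the code of $X\rest n$ differs from $J^Y(n)$ for almost all $n$. Changing finitely many values gives an $X$-computable function which is DNC relative to $Y$. This completes the proof of both theorems. \qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The degrees of a countable $\w$-model of $\DNRz$ form a countable ideal. It has no greatest element, because no $Y$ computes a function DNC relative to $Y$. Conversely, suppose that $L$ has no greatest element. Then for each $b$ there is some $a\nle b$, so the sets whose degrees lie in the ideal given by Theorem~\ref{thm:main} form an $\w$-model of $\DNRz$.
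\end{proof}

\subsection{Slow-growing functions}

If $L$ has two incomparable elements, then the next proposition rules out arbitrarily slow bounds on the DNC functions in Theorem~\ref{thm:main}. Its proof is the hat-guessing strategy for complete bipartite graphs due to Butler, Hajiaghayi, Kleinberg and Leighton~\cite{BHKL}, implemented with the recursion theorem.

\begin{proposition}\label{prop:hats}
There is an order function $h\ge2$ for which there are no reals $X,Y$ such that each computes a function $f<h$ which is DNC relative to the other.
\end{proposition}

\begin{proof}
Let $(\Phi_k,\Psi_k)_{k\ge2}$ list all pairs of Turing functionals. Identify $k$ with $\{0,\dots,k-1\}$. By the recursion theorem we can compute from $k$ numbers $u_j$, for $j<k$, and $v_\pi$, for each function $\pi\colon k^k\to k$, such that the following hold whenever the values described are defined:
\begin{itemize}
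\item $J^X(v_\pi)=\pi\big(\Phi_k(X)(u_0),\dots,\Phi_k(X)(u_{k-1})\big)$;
\item $J^Y(u_j)$ is the $j$th entry of the lexicographically $j$th element of
\[
S^Y=\{\beta\in k^k:\pi(\beta)\ne\Psi_k(Y)(v_\pi)\text{ for all }\pi\},
\]
counting from $0$.
\end{itemize}
Let $h\ge2$ be an order function which, for every $k$, is at most $k$ on these finitely many numbers.

Suppose that $f=\Phi_k(X)$ is DNC relative to $Y$, that $g=\Psi_k(Y)$ is DNC relative to $X$, and that $f,g<h$. Since $g$ is DNC relative to $X$, the tuple $\beta=(f(u_j))_{j<k}$ lies in $S^Y$. Also $|S^Y|<k$. Otherwise some $\pi$ would map $S^Y$ onto $k$, and so would take the value $g(v_\pi)$ on $S^Y$. Hence $\beta$ is the $j$th element of $S^Y$ for some $j<k$. Then $f(u_j)=J^Y(u_j)$, a contradiction.
\end{proof}

Abraham and Shore~\cite{AS} extended the Lachlan--Lebeuf theorem to upper semilattices of size $\aleph_1$ in which each element has countably many predecessors. Our argument uses the countability of $L$, and we do not know whether Theorem~\ref{thm:main} holds for all of these.

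\end{document}
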